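\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A Short Proof of the MacQuarrie--Zalesskii Theorem on Virtually Free Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacQuarrie and Zalesskii proved that if the non-trivial torsion elements of a second countable virtually free pro-$p$ group $G$ have finite centralizers, then $G$ splits as a free pro-$p$ product of finite groups and a free pro-$p$ group. We derive this from textbook cohomology. The maximal finite subgroups of $G$ form a profinite space $T$, on which each finite subgroup acts freely away from one fixed point. A tensor power argument of Serre then gives $H^1(G,C(T,\F_p)/\F_p)=0$, and the splitting follows from the five-term exact sequence. The proof uses no integral representation theory, no HNN-extensions, no Kurosh subgroup theorem and no earlier structure theorem for virtually free pro-$p$ groups.
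\end{abstract}

\section{Introduction}

This paper gives a short and self-contained proof of the main theorem of MacQuarrie and Zalesskii \cite{MZ}. Before their work it was known for torsion-free groups (Serre \cite{Serre65}), for pro-$2$ groups with a free subgroup of index $2$ (Haran \cite{Haran93}) and for finitely generated groups (Herfort and Zalesskii \cite{HZ08}). The statement is as follows.

\begin{theorem}\label{main}
Suppose that the pro-$p$ group $G$ is virtually free and second countable, and that $C_G(g)$ is finite whenever $g\neq 1$ has finite order. Then
\[
G=\Big(\coprod_{x\in X}G_x\Big)\amalg F_0 ,
\]
where the $G_x$ are finite subgroups forming a sheaf over a (possibly empty) profinite space $X$, and $F_0$ is a free pro-$p$ subgroup.
\end{theorem}

The proof in \cite{MZ} embeds $G$ in an HNN-extension, controls the centralizers there by means of a pro-$p$ tree, and decomposes the larger group by induction. The induction starts from the structure theorem for free-by-$C_p$ groups \cite{Z04} and proceeds by a version of Weiss' theorem for lattices of infinite rank. The Kurosh subgroup theorem then leads back to $G$. Zalesskii \cite{Z19} later obtained Theorem \ref{main} from a more general embedding theorem, again using HNN-extensions, the free-by-$C_p$ case and the theorems of Weiss and Kurosh.

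We work with $G$ itself and use none of these results. Our main tool is the following statement, which is proved in full in Section \ref{modules}.

\begin{theorem}\label{detect}
Let $G$ be a pro-$p$ group with an open normal free pro-$p$ subgroup $F$. Let $A$ be a discrete $\F_pG$-module such that $H^j(S,A)=0$ for all finite subgroups $S\leqslant G$ and all $j\geqslant 1$. Then $H^j(G,A)$ is a quotient of $H^j(F,A)$ for every $j\geqslant 1$.
\end{theorem}

In Section \ref{finite} we apply it to one module: the continuous functions on the space of maximal finite subgroups, modulo constants. It follows that the finite subgroups detect $H^2(G,\F_p)$, and that characters of $G$ can be prescribed on a closed set of representatives of the maximal ones. In Section \ref{proof} these two facts give the decomposition. Second countability serves only to choose the representatives. It cannot be omitted \cite[Section 4]{HZ99}.

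Several of the ideas come from earlier work. Scheiderer \cite{Sch99} used cohomology to decompose finitely generated free-by-$C_p$ pro-$p$ groups, relying on his profinite Brown theorems \cite{Sch96}. The tensor power in the proof of Theorem \ref{detect} is Serre's construction for discrete groups \cite{Serre71}; for the profinite setting see Haran \cite{Haran90} and Symonds \cite{Sym07}. The last step of that proof is Tate's argument for the cohomological dimension of an open subgroup, and we claim no novelty for Theorem \ref{detect} itself. Section \ref{proof} proves directly the case we need of the fact that a pro-$p$ pair of relative cohomological dimension one splits as a free product. For this fact see Wilkes \cite{Wilkes}, and for related results \cite{Mel,HaZ}. Our contribution is to observe that finite centralizers make Theorem \ref{detect} apply to the module above, and that this suffices for a complete proof.

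\medskip

Subgroups are closed and homomorphisms are continuous. All modules are discrete $\F_p$-vector spaces with a continuous action, $\otimes$ means $\otimes_{\F_p}$, and $H^j(G)=H^j(G,\F_p)$. We use Shapiro's lemma, the long exact and five-term sequences, the compatibility of cohomology with direct limits, and the following standard facts about a pro-$p$ group $G$ (see \cite[Chapters 2, 6 and 7]{RZ}).
\begin{itemize}
\item Every non-zero $G$-module has a non-zero fixed vector.
\item $H^1(G)$ is dual to the Frattini quotient $G/\Phi(G)$, and no proper subgroup of $G$ maps onto $G/\Phi(G)$.
\item $G$ is free if and only if $H^2(G)=0$. In that case $G$ is torsion-free and projective, it is free on some profinite space, and $H^j(G,A)=0$ for all modules $A$ and all $j\geqslant 2$.
\end{itemize}

\section{Modules}\label{modules}

Let $G$ be a pro-$p$ group. A module $A$ is \emph{$G$-acyclic} if $H^j(G,A)=0$ for all $j\geqslant1$. If $G$ acts continuously on a profinite space $Z$, we write $C(Z,A)$ for the module of continuous maps $Z\to A$, with $(gf)(z)=g\,f(g^{-1}z)$. We put $C(Z)=C(Z,\F_p)$, so that $C(Z)\otimes A=C(Z,A)$ and $C(Z)\otimes C(Z')=C(Z\times Z')$.

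Recall that a continuous map from a closed subset of $Z$ to $A$ extends to $Z$. A clopen set has only finitely many translates, so each orbit has a basis of invariant clopen neighbourhoods. By compactness, a cover of $Z$ by invariant clopen sets can be refined to a finite partition into such sets.

For $\alpha\in H^j(G,C(Z,A))$ and $z\in Z$, let $\alpha_z\in H^j(G_z,A)$ be the class obtained by restricting to the stabilizer $G_z$ and evaluating at $z$. If $\alpha$ comes from $\beta\in H^j(G,A)$ through the inclusion of the constant maps, then $\alpha_z$ is the restriction of $\beta$ to $G_z$.

\begin{lemma}\label{stalks}
Let $Z$ be a profinite $G$-space and $A$ a $G$-module.
\begin{enumerate}
\item[(i)] For $z\in Z$, the maps $\alpha\mapsto\alpha_z$ induce an isomorphism
\[
\varinjlim_W H^j(G,C(W,A))\cong H^j(G_z,A),
\]
where $W$ runs over the invariant clopen sets containing $z$.
\item[(ii)] If $\alpha\in H^j(G,C(Z,A))$ and every orbit contains a point $z$ with $\alpha_z=0$, then $\alpha=0$. In particular, $C(Z,A)$ is $G$-acyclic if $A$ is $G_z$-acyclic for every $z$.
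\end{enumerate}
\end{lemma}

\begin{proof}
A continuous map $Gz\to A$ extends to $Z$, and two extensions agree on some $W$. Hence $\varinjlim C(W,A)=C(Gz,A)$. This module is coinduced from the $G_z$-module $A$, so (i) is Shapiro's lemma.

In (ii), part (i) shows that $\alpha$ vanishes on an invariant clopen neighbourhood of each orbit. So it vanishes on every member of a finite partition $Z=\bigsqcup W_i$ into invariant clopen sets, and $C(Z,A)=\bigoplus C(W_i,A)$.
\end{proof}

The next lemma is the familiar acyclicity of the Cayley graph of a free pro-$p$ group.

\begin{lemma}\label{cayley}
Let $F$ be the free pro-$p$ group on a profinite space $B$, acting by left multiplication on $F$ and on the first factor of $F\times B$. Then
\[
0\to\F_p\to C(F)\xrightarrow{\ \delta\ }C(F\times B)\to0,
\qquad (\delta f)(x,b)=f(xb)-f(x),
\]
is an exact sequence of $F$-modules.
\end{lemma}

\begin{proof}
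The kernel of $\delta$ consists of the constants because $B$ generates $F$. Any $c\in C(F\times B)$ factors through $F/U\times B$ for some open normal subgroup $U$. Let $b\in B$ permute $F/U\times\F_p$ by $(xU,a)\mapsto(xbU,\,a+c(x,b))$. These permutations lie in the finite $p$-group $\F_p\wr(F/U)$ and depend continuously on $b$, so they extend to a continuous right action of $F$. Writing $(U,0)\cdot x=(xU,f(x))$, we get $\delta f=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
Put $n=[G:F]$. We first show that $H^j(G,A)=0$ for $j>n$.

Let $D$ be the $n$th tensor power of the complex $C(F)\to C(F\times B)$ of Lemma \ref{cayley}, placed in degrees $0$ and $1$. By the K\"unneth formula,
\begin{equation}\label{res}
0\to\F_p\to D^0\to\dots\to D^n\to0
\end{equation}
is exact. Here $D^i=\bigoplus_{|J|=i}C(Z_J)$, where $J\subseteq\{1,\dots,n\}$ and $Z_J$ is the product of $n$ factors, equal to $F\times B$ in the positions belonging to $J$ and to $F$ elsewhere. The group $F^n\rtimes\Sym(n)$ acts on this complex: $F^n$ acts factor by factor, and $\Sym(n)$ permutes the factors with the usual sign rule. This group is the automorphism group of the right $F$-set $G$. Left multiplication therefore embeds $G$ in it, and the normal subgroup $F$ goes into $F^n$. Thus \eqref{res} is a resolution of the trivial $G$-module.

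The group $G$ permutes the summands $C(Z_J)$. The stabilizer $G_J$ of $J$ contains $F$, and its action on $C(Z_J)$ is the one coming from $Z_J$, multiplied by the sign of the permutation induced on $J$. This sign is a homomorphism from the $p$-group $G_J/F$ to $\F_p^\times$, so it is trivial. Since $F$ acts freely on $Z_J$, the point stabilizers in $G_J$ are finite. Shapiro's lemma and Lemma \ref{stalks}(ii) now give
\[
H^j(G,D^i\otimes A)\cong\bigoplus_J H^j(G_J,C(Z_J,A))=0\qquad(j\geqslant1),
\]
where $J$ runs over representatives of the $G$-orbits of $i$-element subsets. So tensoring \eqref{res} with $A$ yields a $G$-acyclic resolution of $A$ of length $n$, and $H^j(G,A)=0$ for $j>n$.

Now suppose that $j\geqslant1$ and $H^{j+1}(G,A)=0$. The augmentation ideal $I$ of $\F_p[G/F]$ has a finite filtration with trivial factors $\F_p$, so $H^{j+1}(G,I\otimes A)=0$. Hence the map
\[
H^j(F,A)\cong H^j(G,\F_p[G/F]\otimes A)\longrightarrow H^j(G,A)
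\]
is onto. If $j\geqslant2$, its source is zero and so $H^j(G,A)=0$. The theorem follows by descending induction on $j$.
\end{proof}

\section{Maximal finite subgroups}\label{finite}

Throughout this section $G$ is a pro-$p$ group with an open normal free pro-$p$ subgroup $F$ of index $n$. We assume that $G$ has non-trivial torsion elements and that their centralizers are finite. Every finite subgroup embeds in $G/F$, so its order divides $n$ and it lies in a maximal finite subgroup. Let $T$ be the set of maximal finite subgroups, on which $G$ acts by conjugation.

We begin with the classical normalizer argument, used in this setting in \cite[Lemma 9]{HZ08}.

\begin{lemma}\label{malnormal}
Each member of $T$ is its own normalizer, and distinct members of $T$ intersect trivially.
\end{lemma}

\begin{proof}
If $S\neq1$ is a finite subgroup, then $C_G(S)$ and $N_G(S)/C_G(S)$ are finite, so $N_G(S)$ is finite. This gives the first assertion.

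If the second fails, choose distinct $K,K'\in T$ with $S=K\cap K'\neq 1$ of largest possible order, and choose $M\in T$ containing $N_G(S)$. As $S$ is a proper subgroup of the finite $p$-group $K$, we have $K\cap M\geqslant N_K(S)>S$. Hence $K=M$. In the same way $K'=M$, a contradiction.
\end{proof}

Thus the stabilizer $G_t$ of a point $t\in T$ is the subgroup $t$ itself. We topologize $T$ as a quotient, much as is done for the index space in \cite[Section 3]{MZ}. Part (ii) below is a standard consequence of second countability (compare \cite[Lemma 5.6.7]{RZ}).

\begin{lemma}\label{space}
\begin{enumerate}
\item[(i)] $T$ has a profinite topology for which the action of $G$ is continuous.
\item[(ii)] If $G$ is second countable, then some closed subset $X\subseteq T$ meets every orbit exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The non-trivial torsion elements form the closed set $R=\{g\in G\setminus F: g^n=1\}$. Let $q:R\to T$ be the surjection sending an element to the unique maximal finite subgroup containing it, and give $T$ the quotient topology. We have $q(g)=q(g')$ if and only if $\langle g,g'\rangle$ has order at most $n$. This can be tested in the finite quotients of $G$, so it is a closed condition on $(g,g')$. Hence $T$ is compact Hausdorff. The continuous surjection $G\times R\to G\times T$ is then a quotient map, so the action on $T$ is continuous.

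A finite subgroup meets each coset of $F$ at most once, so $q$ is injective on each set $R\cap gF$. Therefore $T$ is a union of closed profinite subspaces $T_1,\dots,T_n$. A continuous function from a closed set $Y\subseteq T$ to $\F_p$ extends to $Y\cup T_i$: extend it from $Y\cap T_i$ to $T_i$ and glue. After $n$ such steps it is defined on $T$. Taking $Y$ to consist of two points, we see that clopen sets separate points. So $T$ is profinite.

(ii) The space $R$ has only countably many clopen subsets, and hence so does $T$. If $e_1,e_2,\dots$ are the characteristic functions of those of $T$, then $h=\sum_i3^{-i}e_i$ is a continuous injection $T\to\mathbb{R}$. On each orbit $h$ attains its minimum at exactly one point. These points form the closed set
\[
X=\{t\in T: h(t)\leqslant h(gt)\text{ for all }g\in G\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
The map $H^j(G)\to H^j(G,C(T))$ induced by the inclusion of the constants is surjective for $j=1$ and injective for $j=2$.
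\end{lemma}

\begin{proof}
Put $A=C(T)/\F_p$. By the long exact sequence it suffices to show that $H^1(G,A)=0$.

Let $S$ be a finite subgroup and choose $t\in T$ with $S\leqslant G_t$. By Lemma \ref{malnormal}, $S$ acts freely on $T\setminus\{t\}$. As an $S$-module, $A$ is isomorphic to $\{f\in C(T):f(t)=0\}$. This is the directed union of the modules $C(W)$, for $W$ an $S$-invariant clopen subset of $T$ not containing $t$. Each $C(W)$ is $S$-acyclic by Lemma \ref{stalks}(ii), and hence so is $A$.

The torsion-free group $F$ acts freely on $T$, because the stabilizers $G_t$ are finite. So $H^1(F,C(T))=0$ by Lemma \ref{stalks}(ii). Since also $H^2(F)=0$, we get $H^1(F,A)=0$. Theorem \ref{detect} now gives $H^1(G,A)=0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We keep the assumptions of Section \ref{finite}, and suppose that $X$ is a closed subset of $T$ meeting every orbit exactly once. The set
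\[
\cG=\{(g,x)\in G\times X: gx=x\}
\]
is closed in $G\times X$, so it is a sheaf of pro-$p$ groups over $X$ with the finite fibers $G_x$. We recall the definition of its free product \cite{Mel}.

\begin{definition}
A \emph{fiber morphism} from $\cG$ to a pro-$p$ group is a continuous map that is a homomorphism on each fiber. The \emph{free pro-$p$ product} $P=\coprod_{x\in X}G_x$ is the pro-$p$ group with a fiber morphism $\cG\to P$ through which every fiber morphism $\cG\to H$ factors by a unique homomorphism $P\to H$.
\end{definition}

\begin{lemma}\label{characters}
For every fiber morphism $\chi:\cG\to\F_p$ there is a homomorphism $\psi:G\to\F_p$ with $\chi(g,x)=\psi(g)$ for all $(g,x)\in\cG$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and regard $\chi(-,x)$ as an element of $H^1(G_x)$. By Lemma \ref{stalks}(i) there are an invariant clopen set $W\subseteq T$ containing $x$ and a continuous cocycle $c:G\to C(W)$ such that $c(g)(x)=\chi(g,x)$ for all $g\in G_x$. The set
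\[
\{(g,y)\in\cG: y\in W,\ c(g)(y)\neq\chi(g,y)\}
\]
is clopen in $\cG$, so its projection $Y\subseteq X\setminus\{x\}$ is compact. The closed set $GY$ misses the orbit $Gx$, since $X\cap Gx=\{x\}$. After shrinking $W$ to an invariant clopen neighbourhood of $Gx$ that misses $GY$, we have $[c]_y=\chi(-,y)$ for all $y\in W\cap X$.

As $x$ varies, these sets $W$ cover $T$. Refine the cover to a finite partition into invariant clopen sets, and on each part take the restriction of one of the classes $[c]$. Their sum is a class $\alpha\in H^1(G,C(T))$ with $\alpha_x=\chi(-,x)$ for all $x\in X$. By Lemma \ref{key}, $\alpha$ comes from some $\psi\in H^1(G)$, and then $\psi|_{G_x}=\alpha_x$.
\end{proof}

The following proposition needs no countability hypothesis. It corresponds to the sufficiency part of the criterion in \cite[Theorem 1.5]{Z19}.

\begin{proposition}\label{split}
There is a free pro-$p$ subgroup $F_0$ of $G$ such that the inclusions induce an isomorphism $\big(\coprod_{x\in X}G_x\big)\amalg F_0\to G$.
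\end{proposition}

\begin{proof}
Let $P=\coprod_{x\in X}G_x$. The projection $\cG\to G$ induces a homomorphism $P\to G$. The elements of $H^1(P)$ are the fiber morphisms $\cG\to\F_p$, so Lemma \ref{characters} says that $H^1(G)\to H^1(P)$ is onto. A surjection of vector spaces splits. Dualizing, we obtain
\[
G/\Phi(G)=P/\Phi(P)\times V,
\]
where $V$ is a product of copies of $\F_p$. Choose a free pro-$p$ group $F_0$ with $F_0/\Phi(F_0)=V$, and use its projectivity to lift $F_0\to G/\Phi(G)$ to a homomorphism $F_0\to G$. The resulting homomorphism
\[
\varphi:L=P\amalg F_0\longrightarrow G
\]
is an isomorphism on Frattini quotients. So $\varphi$ is onto and $H^1(G)\to H^1(L)$ is bijective.

Suppose that $\beta\in H^2(G)$ maps to zero in $H^2(L)$. For $x\in X$ the inclusion $G_x\to G$ factors through $\varphi$, so $\beta$ restricts to zero on $G_x$. By Lemma \ref{stalks}(ii) the image of $\beta$ in $H^2(G,C(T))$ is zero, and so $\beta=0$ by Lemma \ref{key}. Thus $H^2(G)\to H^2(L)$ is injective.

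Let $N=\ker\varphi$. The five-term sequence
\[
0\to H^1(G)\to H^1(L)\to H^1(N)^G\to H^2(G)\to H^2(L)
\]
now shows that $H^1(N)^G=0$. Since $G$ is a pro-$p$ group, $H^1(N)=0$, and hence $N=1$. So $\varphi$ is an isomorphism, and we identify $F_0$ with its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The normal core of an open free pro-$p$ subgroup is an open normal free pro-$p$ subgroup $F$. If $G$ is torsion-free, Theorem \ref{detect} with $A=\F_p$ shows that $H^2(G)$ is a quotient of $H^2(F)=0$, so $G$ is free. Otherwise take $X$ as in Lemma \ref{space}(ii) and apply Proposition \ref{split}.
\end{proof}

\end{document}
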